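# A short proof of quantitative multilinear limited range extrapolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the quantitative multilinear limited range extrapolation theorem of Cao, Liu, Si and Yabuta. It covers the endpoint, quasi-Banach and vector-valued cases, with the same exponents. The tools are the Vitali covering argument, a monotone recursion and Hölder's inequality. We use neither duality nor the theorems of Muckenhoupt and Buckley. The main point is a form of the Jones factorization that loses only a constant on each cube.

## 1. Introduction

### Notation

Cubes in $\mathbb R^n$ are open and axis-parallel, and $3Q$ is the concentric triple of $Q$. A *weight* is a measurable function with values in $(0,\infty)$, up to a null set. A *density* is a function $h\ge0$ with $\int h=1$. We write $g(Q)=\int_Qg$ and $\langle g\rangle_Q=g(Q)/|Q|$. Infima and suprema of functions over cubes are essential. For $a,b\ge 0$ put
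$$
\langle g\rangle_{a,Q}=\langle g^{1/a}\rangle_Q^{a}\quad(a>0),\qquad
\langle g\rangle_{0,Q}=\sup_{x\in Q} g(x),\qquad
[w]_{a,b}=\sup_Q\,\langle w\rangle_{a,Q}\langle w^{-1}\rangle_{b,Q}.
$$
The Muckenhoupt and reverse Hölder characteristics are
$$[z]_{A_s}=[z]_{1,s-1},\qquad [z]_{RH_s}=\sup_Q\frac{\langle z\rangle_{1/s,Q}}{\langle z\rangle_Q}.$$
As usual, $A_s\cap RH_1=A_s$.

Fix a range $1\le\mathfrak p^-<\mathfrak p^+\le\infty$. For finite $p\in[\mathfrak p^-,\mathfrak p^+]$, let $\mathcal W_p$ be the class of weights $w$ with $w^p\in A_{p/\mathfrak p^-}\cap RH_{(\mathfrak p^+/p)'}$. Following [3], set $\tau_p=(\mathfrak p^+/p)'(p/\mathfrak p^--1)+1$ and
$$
K_p(w)=\begin{cases}[w^{p(\mathfrak p^+/p)'}]_{A_{\tau_p}},&p<\mathfrak p^+,\\[2pt] \max\{[w^p]_{A_{p/\mathfrak p^-}},[w^p]_{RH_\infty}\},&p=\mathfrak p^+,\end{cases}
\qquad
\gamma(p,q)=\begin{cases}\max\big\{1,\frac{\tau_q-1}{\tau_p-1}\big\},&q<\mathfrak p^+,\\[2pt] \frac{q}{\tau_p-1}\big(\frac1{\mathfrak p^-}-\frac1{\mathfrak p^+}\big),&q=\mathfrak p^+.\end{cases}
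$$

Below there are $m$ ranges, and any quantity involving $p_i$, $q_i$ or $r_i$ is formed with the $i$-th one. We write
$$\frac1p=\sum_i\frac1{p_i},\qquad \frac1q=\sum_i\frac1{q_i},\qquad \frac1r=\sum_i\frac1{r_i},\qquad w=\prod_i w_i,\qquad v=\prod_i v_i.$$
Throughout, $D=12\cdot3^n$.

### The theorem

**Theorem 1** (Cao–Liu–Si–Yabuta [3, Theorem 1.1]). *For $i=1,\dots,m$, let $1\le\mathfrak p_i^-<\mathfrak p_i^+\le\infty$, let $q_i\in[\mathfrak p_i^-,\mathfrak p_i^+]$ be finite, and let $\Phi_i:[1,\infty)\to[1,\infty)$ be increasing. Let $\mathcal F$ be a family of tuples $(f,f_1,\dots,f_m)$ of measurable functions $\mathbb R^n\to[0,\infty]$. Suppose that*
$$
\|fv\|_q\le\prod_{i=1}^m\Phi_i\big(K_{q_i}(v_i)\big)\,\|f_iv_i\|_{q_i}\tag{1}
$$
*for all tuples in $\mathcal F$ and all $v_i\in\mathcal W_{q_i}$. Then for all $p_i\in(\mathfrak p_i^-,\mathfrak p_i^+)$, all $w_i\in\mathcal W_{p_i}$ and all tuples in $\mathcal F$,*
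$$
\|fw\|_p\le\prod_{i=1}^m2^{|\frac1{p_i}-\frac1{q_i}|}\,\Phi_i\big(C_iK_{p_i}(w_i)^{\gamma(p_i,q_i)}\big)\,\|f_iw_i\|_{p_i},\tag{2}
$$
*where $C_i=D^{\tau_{p_i}\gamma(p_i,q_i)}$.*

*Moreover, let $r_i\in(\mathfrak p_i^-,\mathfrak p_i^+)$, let $(f^k,f_1^k,\dots,f_m^k)_k$ be a sequence in $\mathcal F$, and put $F=(\sum_k(f^k)^r)^{1/r}$ and $F_i=(\sum_k(f_i^k)^{r_i})^{1/r_i}$. Then*
$$
\|Fw\|_p\le\prod_{i=1}^m2^{|\frac1{p_i}-\frac1{r_i}|+|\frac1{r_i}-\frac1{q_i}|}\,\Phi_i\big(C_i'K_{p_i}(w_i)^{\gamma(p_i,r_i)\gamma(r_i,q_i)}\big)\,\|F_iw_i\|_{p_i},\tag{3}
$$
*where $C_i'=D^{(\tau_{r_i}+\tau_{p_i}\gamma(p_i,r_i))\gamma(r_i,q_i)}$.*

The prefactor in [3] is $2^{\max\{\tau_{p_i}/p_i,\,\tau_{p_i}'/q_i\}}$ for (2), and a product of two such factors for (3). Ours are smaller, because $|\frac1p-\frac1q|<\max\{\frac1p,\frac1q\}$ and $\tau_p,\tau_p'>1$. So this is the full statement of [3].

Each inequality is asserted when the norms on its right are finite. The left side is never assumed finite. (The convention $0\cdot\infty=0$ may also be used: if some $f_i=0$, then (1) forces $f=0$.)

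### Previous proofs

Extrapolation is due to Rubio de Francia [16]. Its sharp quantitative form is due to Dragičević, Grafakos, Pereyra and Petermichl [6], and was simplified by Duoandikoetxea [7]. Grafakos and Martell [9] proved a multilinear version, and Auscher and Martell [1] a limited range version. Cruz-Uribe and Martell [5] proved Theorem 1 without quantitative bounds.

The proof in [3] first establishes an off-diagonal theorem, with three separate constructions of a weight, and then uses induction over the $m$ functions.

The simplest earlier proof we know is Sauer's [17, §2], which builds on Nieraeth [15] and avoids the induction. Its steps are:

1. Reduce by symmetry to one direction of extrapolation, and run the Rubio de Francia algorithm for the Hardy–Littlewood operator $M$ on a weighted space.
2. Bound the characteristic of the new weight by a product rule, in terms of the old characteristic and the weighted norm of $M$.
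3. Insert Buckley's sharp bound [2] for that norm and combine the exponents.
4. Rescale into the Banach range, dualize, and split the dual function into $m$ factors.

Sauer also treats abstract measure spaces, pairs of weights and mixed norms, which we do not consider.

### What is new

The contribution is the proof, which makes two simplifications.

First, one elementary proposition replaces steps 1–3 together with the proof of Buckley's theorem. In classical notation, it writes $z\in A_s$ as $z=UV^{1-s}$, with $UV$ an integrable majorant of a prescribed density, so that
$$
\frac{\langle U\rangle_Q}{\inf_QU}\left(\frac{\langle V\rangle_Q}{\inf_QV}\right)^{s-1}\le D^s[z]_{A_s}\qquad\text{for every cube }Q.
$$
An argument based on Buckley's theorem bounds each of the two factors by a multiple of $[z]_{A_s}$. Here their *product* has that bound. Since both factors are at least $1$, the exponent $\gamma$ can be read off at once, in both directions and at both endpoints. To our knowledge this form of Jones's factorization [11] is new.

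Second, a pointwise inequality followed by Hölder's inequality replaces step 4. It works directly for every $p>0$.

Buckley's theorem thus becomes a corollary instead of an input. The complete proof of Theorem 1 is in Sections 2 and 3, and it quotes no result from the theory of weights. Section 4 contains two by-products.

Several ideas are borrowed. Iterating two operators together is due to Coifman, Jones and Rubio de Francia [4]. Its formulation by an integrable density and an increasing nonlinear recursion appears in Gonçalves, Oikari and Roberts [8], where it rests on the weighted boundedness of $M$. The use of two maximal operators with weight-independent norms comes from Lerner's proof of Buckley's theorem [12]. The denominator $\mu(3Q)$ is from Nazarov, Treil and Volberg [14], and the symmetric characteristic $[w]_{a,b}$ follows [15, 17].

## 2. Factorization cube by cube

For a locally integrable weight $\mu$, write $d\mu=\mu\,dx$ and
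$$
M_\mu\varphi(x)=\sup_{Q\ni x}\frac1{\mu(3Q)}\int_Q\varphi\,d\mu\qquad(\varphi\ge0).
$$
The following lemma is standard. It needs no further condition on $\mu$.

**Lemma 2.** *For $1<s<\infty$ we have $\int(M_\mu\varphi)^s\,d\mu\le2^ss'\int\varphi^s\,d\mu$.*

*Proof.* A compact subset of the open set $\{M_\mu\varphi>\lambda\}$ is covered by finitely many cubes with $\lambda\mu(3Q)<\int_Q\varphi\,d\mu$. Keep a largest one, discard the others that meet it, and repeat. The kept cubes are disjoint and their triples cover the compact set. Hence $\lambda\mu\{M_\mu\varphi>\lambda\}\le\int\varphi\,d\mu$.

Since $M_\mu\varphi\le\lambda+M_\mu(\varphi1_{\{\varphi>\lambda\}})$, it follows that $\lambda\mu\{M_\mu\varphi>2\lambda\}\le\int_{\{\varphi>\lambda\}}\varphi\,d\mu$. Multiply by $2^ss\lambda^{s-2}$ and integrate over $\lambda>0$. ∎

For $0<\theta<1$ and $g\ge0$, define
$$
T_{\mu,\theta}\,g=\mu\cdot\Big(M_\mu\big((g/\mu)^\theta\big)\Big)^{1/\theta}.
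$$
This operator preserves order and, by monotone convergence, increasing limits. Lemma 2 with $s=1/\theta$ gives
$$
\int T_{\mu,\theta}\,g\le\frac{2^{1/\theta}}{1-\theta}\int g.\tag{4}
$$

**Proposition 3.** *Let $a,b>0$, let $[w]_{a,b}<\infty$, and let $h$ be a density. There are weights $U,V$ such that $w=U^aV^{-b}$, the product $H=UV$ satisfies $H\ge h$ and $\int H\le2$, and*
$$
\left(\frac{\langle U\rangle_Q}{\inf_QU}\right)^{a}\left(\frac{\langle V\rangle_Q}{\inf_QV}\right)^{b}\le D^{a+b}[w]_{a,b}\qquad\text{for every cube }Q.\tag{5}
$$
*Consequently, whenever $\alpha=a+t\ge0$ and $\beta=b-t\ge0$,*
$$
[wH^t]_{\alpha,\beta}\le\big(D^{a+b}[w]_{a,b}\big)^{\max\{\alpha/a,\ \beta/b\}}.\tag{6}
$$

*Proof.* To construct $U$ and $V$ we may assume $a+b=1$. Otherwise replace $(w,a,b)$ by $(w^{1/c},a/c,b/c)$ with $c=a+b$, which replaces $[w]_{a,b}$ by $[w]_{a,b}^{1/c}$.

The weights $u=w^{1/a}$ and $\sigma=w^{-1/b}$ are locally integrable. Let $T=T_{u,b}+T_{\sigma,a}$. By (4), $\int Tg\le N\int g$, where $N=2^{1/b}/a+2^{1/a}/b$. Define
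$$
H_0=0,\qquad H_{k+1}=h+\frac{TH_k}{2N}.\tag{7}
$$
By induction, $H_k$ increases and $\int H_k\le2$. Its limit $H$ therefore satisfies $\int H\le 2$ and $H=h+TH/(2N)$. In particular $H\ge h$ and $TH\le2NH$. Also $H>0$, since $Th>0$.

Put
$$
U=wH^b=(H/u)^b\,u=(H/\sigma)^b,\qquad V=w^{-1}H^a=(H/\sigma)^a\,\sigma=(H/u)^a.
$$
Then $U^aV^{-b}=w$ and $UV=H$. The inequalities $T_{u,b}H\le2NH$ and $T_{\sigma,a}H\le2NH$ say that, on each cube $Q$,
$$
\left(\frac{U(Q)}{u(3Q)}\right)^{1/b}\le2N\inf_QV^{1/a},\qquad
\left(\frac{V(Q)}{\sigma(3Q)}\right)^{1/a}\le2N\inf_QU^{1/b}.
$$
In particular, all quantities here are positive and finite. Multiply the two inequalities and raise to the power $ab$. Since $u(3Q)^a\sigma(3Q)^b\le3^n|Q|\,[w]_{a,b}$, we obtain
$$
\langle U\rangle_Q^a\langle V\rangle_Q^b\le3^n(2N)^{2ab}\,[w]_{a,b}\,\big(\inf_QU\big)^a\big(\inf_QV\big)^b.
$$
This proves (5). For the value of $D$, note that $x=ab\le\frac14$ and $N\le2^{1/x}/x$, so $(2N)^{2x}\le4(2/x)^{2x}\le4\sqrt8<12$.

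Now let $a,b>0$ be arbitrary, and let $X,Y\ge1$ be the two ratios in (5). The weight $v=wH^t$ equals $U^\alpha V^{-\beta}$. Hence
$$
\langle v\rangle_{\alpha,Q}\langle v^{-1}\rangle_{\beta,Q}
\le\frac{\langle U\rangle_Q^\alpha}{(\inf_QV)^\beta}\cdot\frac{\langle V\rangle_Q^\beta}{(\inf_QU)^\alpha}
=X^\alpha Y^\beta\le(X^aY^b)^{\max\{\alpha/a,\ \beta/b\}}.
$$
This also holds when $\alpha=0$ or $\beta=0$, and it proves (6). ∎

## 3. Proof of Theorem 1

### Step 1. Translating the notation

In this step we fix one range and omit the index $i$. For finite $p\in[\mathfrak p^-,\mathfrak p^+]$, let
$$a=\frac1p-\frac1{\mathfrak p^+},\qquad b=\frac1{\mathfrak p^-}-\frac1p,\qquad z=w^p.$$
Either of the conditions $w\in\mathcal W_p$ and $[w]_{a,b}<\infty$ makes $z$ locally integrable, and then
$$
\big(\langle w\rangle_{a,Q}\langle w^{-1}\rangle_{b,Q}\big)^p=\frac{\langle z\rangle_{pa,Q}}{\langle z\rangle_Q}\cdot\Big(\langle z\rangle_Q\langle z^{-1}\rangle_{pb,Q}\Big).
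$$
Both factors on the right are at least $1$ by Hölder's inequality. Their suprema are $[z]_{RH_{(\mathfrak p^+/p)'}}$ and $[z]_{A_{p/\mathfrak p^-}}$. So $w\in\mathcal W_p$ if and only if $[w]_{a,b}<\infty$, as is well known [10]. The same identity and the definitions give
$$
K_p(w)\le[w]_{0,b}^{\,p}\quad\text{if }a=0;\qquad\quad
\tau_p=1+\frac ba,\quad K_p(w)=[w]_{a,b}^{1/a}\quad\text{if }a>0.\tag{8}
$$

Now let $p\in(\mathfrak p^-,\mathfrak p^+)$ and $w\in\mathcal W_p$. Let $q\in[\mathfrak p^-,\mathfrak p^+]$ be finite, and put $t=\frac1q-\frac1p$. The pair of numbers attached to $q$ is $(\alpha,\beta)=(a+t,b-t)$. Set $L=D^{\tau_p}K_p(w)$, so that $D^{a+b}[w]_{a,b}=L^a$. For any $H$ given by Proposition 3, inequality (6) reads
$$[wH^t]_{\alpha,\beta}\le L^{\max\{\alpha,\ \beta/(\tau_p-1)\}}.$$
If $\alpha>0$, raise this to the power $1/\alpha$ and use $\beta/\alpha=\tau_q-1$. If $\alpha=0$, raise it to the power $q$ and use $\beta=\frac1{\mathfrak p^-}-\frac1{\mathfrak p^+}$. By (8), the result in both cases is
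$$
wH^t\in\mathcal W_q,\qquad K_q(wH^t)\le\big(D^{\tau_p}K_p(w)\big)^{\gamma(p,q)}.\tag{9}
$$

### Step 2. The scalar inequality

Write $f_iw_i=\lambda_ih_i^{1/p_i}$, where $\lambda_i=\|f_iw_i\|_{p_i}<\infty$ and $h_i$ is a density (any density if $\lambda_i=0$). We may assume $\|fw\|_p>0$. Fix $0<\lambda<\|fw\|_p$. Normalizing a large enough truncation of $(fw)^p$ gives a density $h$ with $\lambda h^{1/p}\le fw$.

Let $t_i=\frac1{q_i}-\frac1{p_i}$. Apply Proposition 3 to $w_i$, with the density $h$ if $t_i\ge0$ and with $h_i$ if $t_i<0$. Call the resulting majorant $H_i$, and put
$$v_i=w_iH_i^{t_i},\qquad t_+=\sum_{t_i\ge0}t_i,\qquad t_-=\sum_{t_i<0}|t_i|.$$

If $t_i\ge0$, Hölder's inequality gives $\|f_iv_i\|_{q_i}\le\lambda_i\|H_i\|_1^{t_i}\le2^{t_i}\lambda_i$. If $t_i<0$, then $f_iv_i=\lambda_ih_i^{1/q_i}(h_i/H_i)^{|t_i|}\le\lambda_ih_i^{1/q_i}$, so $\|f_iv_i\|_{q_i}\le\lambda_i$. Thus
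$$
\prod_i\|f_iv_i\|_{q_i}\le2^{t_+}\prod_i\|f_iw_i\|_{p_i}.\tag{10}
$$

Define $s>0$ by $\frac1s=\frac1p+t_+=\frac1q+t_-$. Then
$$
\lambda h^{1/s}\le fw\prod_{t_i\ge0}H_i^{t_i}=fv\prod_{t_i<0}H_i^{|t_i|}.
$$
Take $L^s$ quasi-norms. Hölder's inequality, which holds for all positive exponents, gives
$$
\lambda\le2^{t_-}\|fv\|_q.\tag{11}
$$

By (9), the hypothesis (1) applies to the weights $v_i$, and $K_{q_i}(v_i)\le C_iK_{p_i}(w_i)^{\gamma(p_i,q_i)}$. Combine (11), (1) and (10), and let $\lambda\uparrow\|fw\|_p$. This proves (2).

### Step 3. The vector-valued inequality

This step is the usual one. Put
$$\Psi_i(x)=2^{|\frac1{r_i}-\frac1{q_i}|}\,\Phi_i\big((D^{\tau_{r_i}}x)^{\gamma(r_i,q_i)}\big).$$
For $v_i\in\mathcal W_{r_i}$, use (2) at the exponents $r_i$ and then Hölder's inequality for sums:
$$
\|Fv\|_r=\Big(\sum_k\|f^kv\|_r^r\Big)^{1/r}
\le\prod_i\Psi_i\big(K_{r_i}(v_i)\big)\Big(\sum_k\|f_i^kv_i\|_{r_i}^{r_i}\Big)^{1/r_i}
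=\prod_i\Psi_i\big(K_{r_i}(v_i)\big)\|F_iv_i\|_{r_i}.
$$
So $(F,F_1,\dots,F_m)$ satisfies (1) with $r_i,\Psi_i$ in place of $q_i,\Phi_i$. Applying (2) to this tuple gives (3). ∎

## 4. Two by-products

Neither is needed for Theorem 1.

### Buckley's theorem

Let $1<p<\infty$, $w^p\in A_p$ and $\|fw\|_p=1$. Apply Proposition 3 with $a=1/p$, $b=1/p'$ and $h=|fw|^p$. Then $|f|\le w^{-1}H^{1/p}=V$, so $Mf\le[V]_{A_1}V$ almost everywhere. By (5), $[V]_{A_1}\le(D[w]_{a,b})^{p'}$. Hence
$$\|(Mf)w\|_p\le2^{1/p}D^{p'}[w^p]_{A_p}^{1/(p-1)}.$$
Nieraeth [15, §2.1] observed that Buckley's bound follows by extrapolation, but that the deduction is circular. With Proposition 3 it is not.

### Joint conditions on the weights

The same argument proves the extrapolation theorem of Li, Martell and Ombrosi [13], with the exponent found by Nieraeth [15]. We state it for finite Lebesgue exponents.

Fix $\mathfrak r_1,\dots,\mathfrak r_m\in(0,\infty)$ and $\mathfrak s\in(0,\infty]$. Given $\vec p\in(0,\infty)^m$ and weights $\vec w$, put
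$$a_0=\frac1p-\frac1{\mathfrak s},\quad z_0=w,\qquad\quad a_j=\frac1{\mathfrak r_j}-\frac1{p_j},\quad z_j=w_j^{-1}\quad(1\le j\le m).$$
When all $a_j\ge0$, define $[\vec w]_{\vec p}=\sup_Q\prod_{j=0}^m\langle z_j\rangle_{a_j,Q}$. Let $\alpha_0,\dots,\alpha_m$ be the corresponding numbers for $\vec q\in(0,\infty)^m$.

**Theorem 4** ([13, 15]). *Assume that all $a_j>0$ and all $\alpha_j\ge0$. Let $\Phi$ be increasing, and suppose that $\|fv\|_q\le\Phi([\vec v]_{\vec q})\prod_i\|f_iv_i\|_{q_i}$ whenever $[\vec v]_{\vec q}<\infty$. Then, whenever $[\vec w]_{\vec p}<\infty$,*
$$\|fw\|_p\le C\,\Phi\big(C[\vec w]_{\vec p}^{\max_j\alpha_j/a_j}\big)\prod_i\|f_iw_i\|_{p_i},$$
*where $C$ depends only on $n$, $m$ and the exponents.*

*Proof.* Put $K=\sup_Q\prod_j\langle z_j\rangle_{a_j,Q}$. We claim that every density has a majorant $H>0$ with $\int H\le2$ and
$$
\prod_{j=0}^m\langle z_jH^{\alpha_j-a_j}\rangle_{\alpha_j,Q}\le(CK)^{\max_j\alpha_j/a_j}\qquad\text{for every cube }Q.\tag{12}
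$$
Rescaling as before, we may assume $\sum a_j=\sum\alpha_j=1$. Let $\mu_j=z_j^{1/a_j}$, and run (7) with $T=\sum_jT_{\mu_j,1-a_j}$ and with $N$ the sum of the constants in (4).

Put $R_j=H^{a_j}/z_j$, so that $\prod_jR_j=H$. For a fixed cube $Q$, set
$$\rho_j=\inf_QR_j,\qquad\rho=\prod_j\rho_j,\qquad X_j=\frac{\rho_j}{\rho}\,\langle H/R_j\rangle_Q.$$
The inequality $TH\le2NH$ gives $\langle H/R_j\rangle_Q\le C\langle\mu_j\rangle_{3Q}\,\rho_j^{1/a_j-1}$. Hence $\rho_j>0$ and $\prod_jX_j^{a_j}\le CK$. Also $X_j\ge1$, because $H/R_j=\prod_{k\ne j}R_k$. On $Q$ we have
$$z_jH^{\alpha_j-a_j}=H^{\alpha_j}/R_j\le(H/R_j)^{\alpha_j}\rho_j^{\alpha_j-1}.$$
So the left side of (12) is at most $\prod_j\big((\rho X_j)^{\alpha_j}/\rho_j\big)=\prod_jX_j^{\alpha_j}$, and the claim follows.

Apply the claim to the density $(h+h_1+\dots+h_m)/(m+1)$, with $h$ and $h_i$ as in Step 2. Take $H_i=(m+1)H$ for every $i$, and $v_i=w_iH_i^{t_i}$. Multiplying the weights by constants does not change $[\vec v]_{\vec q}$, so (12) bounds $[\vec v]_{\vec q}$. Inequalities (10) and (11) hold with $2m+2$ in place of $2$, and we conclude as in Step 2. ∎
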